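# A short proof of the minimal quadrangulation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ellingham and Ye determined the least number of vertices in a quadrangulation of every closed surface. We give a short, self-contained proof. One induction treats orientable and nonorientable surfaces together. Each step takes a connected sum with a quadrangulation by $C_4$, $K_5$ or $K_8$, and then adds handles of a single kind. The same construction gives the face-simple strengthening of Abusaif, Singh and Sun.

## 1. Introduction

A *quadrangulation* is a cellular embedding of a simple graph in a closed connected surface, with every face bounded by a 4-cycle. A pair of nonadjacent vertices is a *missing edge*. A quadrangulation has *type* $(n,t)$ if it has $n$ vertices and $t$ missing edges. There are half as many faces as edges, so its Euler characteristic is

$$\chi(n,t)=\frac t2-\frac{n(n-5)}4. \tag{1}$$

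Call $(n,t)$ *admissible* if this number is an integer. Liu, Ellingham and Ye proved the following two statements [7, Theorems 1.2 and 1.3].

**Theorem 1.** *Let $(n,t)$ be admissible, with $n\ge4$ and $0\le t\le n-4$.*

1. *If $\chi(n,t)$ is even, there is an orientable quadrangulation of type $(n,t)$.*
2. *There is a nonorientable quadrangulation of type $(n,t)$ if and only if $(n,t)\ne(5,0)$.*

*Also, the sphere has a quadrangulation of type $(4,2)$, and the Klein bottle has one of type $(6,3)$.*

**Corollary 2.** *The least number of vertices in a quadrangulation is $4$ for the sphere and $6$ for the Klein bottle. For every other surface, of Euler characteristic $\chi$, it is*

$$\left\lceil\frac{5+\sqrt{25-16\chi}}2\right\rceil .$$

*Proof from Theorem 1.* The sphere is clear, so let $\chi\le1$. By (1), a quadrangulation with $n$ vertices has $t(n)=n(n-5)/2+2\chi$ missing edges. The displayed number is the least $n\ge4$ with $t(n)\ge0$, so it is a lower bound. If this $n$ is $4$, then $t(n)=0$. Otherwise $t(n)=t(n-1)+n-3\le n-4$. By Theorem 1 the bound is attained, except on the Klein bottle, where five vertices are impossible and six suffice. ∎

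### Previous proofs

Special cases are due to Hartsfield and Ringel [3, 4], Lawrencenko [6], and Liu et al. [8]. The proof in [7] uses Hartsfield's diagonal technique [2]. It has four inductions, with twelve stages in all. It uses disc additions, crosscap additions and four kinds of handle, and particular faces must be reserved from one stage to another.

The simplest earlier proof I know is that of Abusaif, Singh and Sun [1]. It uses the diamond sum, Ringel's quadrangular embeddings of $K_{6,m}$ and $K_{10,m}$ for all $m$, and ten drawn embeddings with up to twelve vertices. The orientable and nonorientable cases are separate inductions, and the orientable one has the orders $5,\dots,14$ as base cases. That paper also answers a question from [7] by making the nonorientable quadrangulations *face-simple*, meaning that any two faces share at most one edge.

### What is new

The contribution of this paper is the proof.

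- It quotes no embedding theorem and uses no computer search. It needs only Euler's formula and the elementary topology and classification of surfaces.
- It has one induction, which concerns only $t\le3$. Larger $t$ is obtained by omitting handles, and nonorientability by twisting one.
- Its starting embeddings have at most eight vertices. Apart from two trivial ones, they come from three symmetric formulas, each checked at one or two vertices.
- It gives face-simplicity with no change to the construction (Section 6).

The main idea is that a missing edge can be filled by a connected sum with a small complete graph: $K_8$ if $n$ is even, and $K_5$ if $n$ is odd. These are Cases B and D in Section 4.

The handle we use is Hartsfield's (Type I in [7]), and twisted versions appear in [7, 8]. Cases A and C are essentially the first stages of the orientable inductions in [7]. A vertex adjacent to all others is also used, in a different way, in [1].

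## 2. Cutting and pasting

The *diagonals* of a face $paqb$ are the pairs $pq$ and $ab$. A *chord* is an arc drawn inside a face between the ends of a diagonal. Chords are markings, not edges, and we draw at most one in each face. A chord divides its face into two triangles. *Slitting* the surface along a chord opens a hole bounded by two copies of the chord.

**Gluing.** Let $Q$ and $P$ be disjoint quadrangulations. Suppose each has a chord with ends named $p,q$, in faces $paqb$ and $pcqd$ respectively. Suppose also that $pq$ is a missing edge in at least one of them. We can glue them in two ways.

- *Along the chord.* Slit both chords and identify the boundaries of the two holes, matching $p$ with $p$ and $q$ with $q$. The two faces are replaced by $paqc$ and $pbqd$.
- *Along a corner.* Delete the open triangles $paq$ and $pcq$ and identify their boundaries, matching $p,a,q$ with $p,c,q$. The two faces are replaced by the one face $pbqd$.

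Either way we obtain a quadrangulation of the connected sum, which is orientable if $Q$ and $P$ are. Its graph is the union of the two graphs. They share two vertices in the first case, and a path with two edges in the second. The graph is simple because $pq$ is an edge at most once.

**Adding a handle.** Let $pq$ and $xy$ be chords of one quadrangulation, in faces $paqb$ and $xcyd$. Suppose that $p,q,x,y$ are distinct and that $px,xq,qy,yp$ are all missing.

Take a cylinder with $p,q$ on one rim and $x,y$ on the other. Draw the 4-cycle $pxqy$ as a zigzag around it, dividing it into four triangles. Slit both chords and sew the cylinder into the two holes. Each triangle of the cylinder joins a triangle of an old face. So we obtain a quadrangulation with four more edges, in which

$$paqb,\ xcyd\quad\text{are replaced by}\quad paqx,\ pbqy,\ xcyp,\ xdyq .$$

Each rim can be sewn in two ways, which differ by a reflection. The choice at the first rim lets us interchange $a$ and $b$ in this formula. If the surface is orientable, then, whichever choice is made there, one choice at the second rim keeps it orientable and the other makes it nonorientable. We keep it orientable unless we say that the handle is *twisted*. A nonorientable surface always remains nonorientable.

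In all these operations, each new face carries a copy of a chord that was used, and every chord that was used has such a copy. Hence **no chord is ever lost**, and chords can be reused.

**Attaching $P$ to $Q$.** Glue $P$ to $Q$. Let $X$ and $Y$ be sets of pairwise vertex-disjoint chords from $Q$ and $P$ respectively, avoiding the shared vertices. No edge joins an end of a chord in $X$ to an end of a chord in $Y$. We can therefore add a handle for each of the $h=|X||Y|$ pairs in $X\times Y$, in any order. This supplies every edge between those two sets of ends. We call the whole procedure an *attachment*.

## 3. The small quadrangulations

We use the usual test for a list of 4-cycles in a connected simple graph. At a vertex $v$, join $u$ to $w$ for each corner $uvw$ of a listed cycle. This gives the *link* of $v$. If every link is a single cycle through all the neighbours, then filling the listed cycles with discs gives a quadrangulation. It is orientable exactly when the faces can be directed so that each edge is traversed once in each direction.

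**(a) $K_4$, $K_5$ and $K_8$ from fields.** Let $F$ be the field with $4$, $5$ or $8$ elements, and let $\omega$ generate $F^*$. Take as faces the parallelograms

$$(g,\ g+a,\ g+a+\omega a,\ g+\omega a),\qquad g\in F,\ a\in F^*,$$

each cycle being taken once. In these fields $-\omega\in\{\omega,\omega^{-1}\}$, so the two edge vectors at any corner have ratio $\omega^{\pm1}$. A corner determines its parallelogram. Thus the link of $g$ is the cycle $g+1,\ g+\omega,\ g+\omega^2,\dots$

For $|F|=5$ the faces are $(g,g+1,g+3,g+2)$. Their steps are $1,2,-1,-2$, so they use each directed edge once. This is $K_5$ on the torus.

For $|F|=4$ or $8$ the steps around a face are $a,\omega a,a,\omega a$. Suppose the surface were oriented. At a given vertex, the ratio of the outgoing step to the incoming step would be the same in all faces, either $\omega$ or $\omega^{-1}$. These two values alternate around each face, so the complete graph would be bipartite. Hence these quadrangulations by $K_4$ and $K_8$ are nonorientable.

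**(b) An orientable $K_8$.** The vertices are the quaternions $\pm1,\pm i,\pm j,\pm k$. The directed faces are the closed walks whose successive steps, as right multiplications, are

$$(i,j,k,-1),\qquad(-i,-i,-i,-i),\qquad(-j,-j,-j,-j),\qquad(-k,-k,-k,-k).$$

The first pattern gives the eight faces $(g,gi,gk,-g)$. The others give six faces $(u,v,-u,-v)$, one for each choice of two of the four pairs $\pm1,\pm i,\pm j,\pm k$. Each directed edge occurs once. Left multiplication preserves the list, and the link of $1$ is the cycle

$$-1,\ i,\ -i,\ j,\ -j,\ k,\ -k.$$

So this is an orientable quadrangulation. The pairs $\pm1,\pm i,\pm j,\pm k$ are diagonals of four distinct faces, namely those with $(u,v)=(1,i),(i,j),(j,k),(k,1)$.

**(c) Type $(6,1)$.** On the vertices $0,1,2,3,x,y$ take the faces

$$0123;\qquad x0y2,\ \ y1x3;\qquad x201,\ \ y312,\ \ x023,\ \ y130.$$

The list is invariant under the permutation $(0\,1\,2\,3)(x\,y)$. The link of $0$ is $x,y,3,1,2$, and the link of $x$ is $0,2,1,3$. So this is a quadrangulation whose only missing edge is $xy$. The pairs $02$, $xy$, $13$ are diagonals of the first three faces, respectively.

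**(d) Types $(4,2)$ and $(5,2)$.** The first is $C_4$ on the sphere, where we can draw one missing edge as a chord in each face. For the second, put a new vertex $z$ in a face $abcd$ of $K_4$ and join it to $a$ and $c$. The missing edges $zb$ and $zd$ are diagonals of the two new faces.

## 4. The induction

Call a quadrangulation with $n$ vertices *good* if the following holds.

- For even $n$: the vertices can be partitioned into pairs that are diagonals of distinct faces, and every missing edge is one of these pairs.
- For odd $n$: every missing edge is a diagonal, and all missing edges lie within one set of three vertices.

Section 3 gives good quadrangulations of types

$$(4,2),\quad(5,0),\quad(5,2),\quad(6,1),\quad(8,0),$$

where for $(8,0)$ we use (b). Call these the *seeds*. Those with even Euler characteristic are orientable.

**Proposition 3.** *For every admissible $(n,t)$ with $n\ge5$ and $0\le t\le3$, there is a good quadrangulation of type $(n,t)$, orientable if $\chi(n,t)$ is even. Unless it is a seed, it is obtained by an attachment with $h\ge(n-5)/2$ handles.*

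*Proof.* We use induction on $n$, and assume that $(n,t)$ is not the type of a seed. We attach a seed $P$ to a smaller good quadrangulation $Q$, as follows.

| Case | $n$ | $t$ | Type of $Q$ | $P$ | $h$ |
|---|---|---|---|---|---|
| A | even | $\ge1$ | $(n-2,\,t-1)$ | $C_4$ | $(n-4)/2$ |
| B | even | $0$ | $(n-6,\,1)$ | $K_8$ | $3(n-8)/2$ |
| C | odd | $3$ | $(n-2,\,0)$ | $C_4$ | $(n-5)/2$ |
| D | odd | $\le2$ | $(n-2,\,t+1)$ | $K_5$ | $(n-5)/2$ |

In Case A, either $n\ge8$ or $Q$ is the seed of type $(4,2)$. In Case B, admissibility gives $4\mid n$, so $n\ge12$. In Cases C and D we have $n\ge7$. In particular, $h\ge(n-5)/2$ in every row.

By (1), the value of $\chi$ for the type of $Q$ exceeds $\chi(n,t)$ by $n-4$, $3n-16$, $n-5$ or $n-3$, respectively. This difference is even in each case. So $Q$ exists by induction, and is orientable if $\chi(n,t)$ is even. As $P$ is orientable, the result is then orientable too. It remains to describe the attachments and check that the results are good.

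*Cases A and B.* In both $Q$ and $P$, draw the pairs of the partition as chords. Glue along one chord of each. In Case B, the chord of $Q$ must be its missing edge. Let $X$ and $Y$ consist of all the other chords of $Q$ and $P$.

After the attachment, the chords still pair up all the vertices, and vertices in different pairs are adjacent. So the result is good. In Case A, the two new vertices form one extra missing edge. In Case B, the copy of $K_8$ supplies the missing edge of $Q$, and the resulting graph is complete.

*Case C.* Here the graph of $Q$ is complete. Choose a vertex $r$, with link $v_1,\dots,v_{n-3}$. Draw the chords $v_1v_2,\ v_3v_4,\dots$ in the corresponding faces at $r$. Glue $C_4=v_1xv_2y$ along $v_1v_2$, naming $x$ and $y$ so that $v_1rv_2x$ is a face. Let $X$ consist of the other chords of $Q$, and let $Y=\{xy\}$. Sew the handle for $v_3v_4$ so that $v_3rv_4y$ is a face.

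No later handle cuts either of these two faces. At the end the missing edges are $rx$, $ry$ and $xy$, and all three are diagonals. So the result is good.

*Case D.* Draw each missing edge of $Q$ as a chord. These chords lie in distinct faces, because any two share an end. Let $pq$ be one of them, in a face $prqb$. The missing edges lie within three vertices, so one of $r,b$, say $r$, is adjacent to all other vertices.

Write the link of $r$ as $p,q,v_1,\dots,v_{n-5}$. Let $X$ consist of the chords $v_1v_2,\ v_3v_4,\dots$ in the corresponding faces at $r$. There is no conflict with the chords already drawn: none of them ends at $r$, so one that lies in such a face is the chord we want.

In $K_5$, name one vertex $r$ and name its link $p,q,x,y$. Draw the chords $pq$ and $xy$ in the faces at $r$. Glue along the corner $prq$ and take $Y=\{xy\}$.

The copy of $K_5$ supplies $pq$, $xy$ and all edges from $x,y$ to $p,q,r$. The handles join $x,y$ to all remaining vertices. So the missing edges are those of $Q$ other than $pq$. They are still diagonals, since no chord is lost. The result is good. ∎

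## 5. Proof of Theorem 1

Let $(n,t)$ be admissible with $0\le t\le n-4$. Write $t=t_0+4s$ with $0\le t_0\le3$.

**The general case.** Suppose $n\ge7$ and $(n,t_0)\ne(8,0)$. Proposition 3 builds type $(n,t_0)$ by an attachment with $h$ handles, where

$$s\le\frac{n-4}4<\frac{n-5}2\le h.$$

Omit the last $s$ handles. This gives type $(n,t)$, orientable if $\chi(n,t)=\chi(n,t_0)+2s$ is even. At least one handle remains. If the result is orientable, twisting the last remaining handle gives a nonorientable quadrangulation of the same type.

**The remaining types.** Section 3 gives types $(4,2)$, $(4,0)$ and $(6,1)$. The last is nonorientable because its Euler characteristic is odd. Section 3 also gives an orientable $(5,0)$ and both versions of $(8,0)$.

The construction in Case A does not need $t\le3$. Applied to $C_4$ once and then again, it gives orientable quadrangulations of types $(6,3)$ and $(8,4)$. Twisting the last handle gives their nonorientable versions.

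**The exception.** It remains to show that every quadrangulation by $K_5$ is orientable. This is known [4, 5], but we include a proof.

There are five faces and each vertex lies on four, so the faces omit five different vertices. Two vertices therefore lie on exactly three common faces. They form an edge in two of these, and so a diagonal in exactly one.

Let a vertex $v$ have link $0,1,2,3$, with labels taken modulo $4$. Its faces are $(v,i,w_i,i+1)$, where $w_i\in\{i+2,i+3\}$. The $w_i$ are distinct, since no diagonal is repeated. Hence $w_i=i+3$ forces $w_{i+1}=i+4$, and so $w_i-i$ is constant. Reversing the labels if necessary, we may assume $w_i=i+2$.

The faces are then $(v,i,i+2,i+1)$ for $i=0,1,2,3$, and necessarily $(0,1,2,3)$. As written, they traverse every edge once in each direction. So the surface is orientable. ∎

## 6. Face-simplicity

The same construction gives the following strengthening. It is due to [7, Theorem 1.4] for orientable surfaces and to [1] for nonorientable ones, with the smallest surfaces treated in [3, 4].

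**Theorem 4.** *The least number of vertices in a face-simple quadrangulation is $8$ for the sphere and $6$ for the projective plane. For every other surface it is the number in Corollary 2.*

*Proof.* Call two distinct faces *twins* if they have the same vertex set. If two faces share two adjacent edges, the common vertex has degree $2$. If they share two disjoint edges, they are twins.

The quadrangulations in Theorem 1 with $n\ge5$ have minimum degree at least $3$. This follows from $t\le n-4$, except for type $(6,3)$, where our missing edges form a matching. So it suffices to show that they have no twins.

We claim that, at any stage of an attachment, a newly created face has no twin. Such a face contains an unshared vertex of $Q$ and an unshared vertex of $P$, so it is not the twin of an old face. It also has $pq$, or a member of $X\cup Y$, as a diagonal, where $pq$ is the chord used for gluing. Any two of these pairs are equal or disjoint. Two new faces on the same four vertices would therefore have the same diagonals, and so the same boundary cycle. All four vertices would then have degree $2$, and the whole graph would be $C_4$, which it is not. This proves the claim.

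Also, $P$ and $Q$ share at most three vertices. So the only possible twins are two surviving faces that were already twins in $P$ or in $Q$.

The quadrangulations by $K_5$ and those in (b) and (c) have no twins, by inspection. For the field with eight elements, the seven additive subgroups $a\{0,1,\omega,1+\omega\}$ are distinct, since $F^*$ has prime order and preserves none of them. Their fourteen cosets are the vertex sets of the fourteen faces, so again there are no twins.

Each of the two seeds in (d) has one pair of twins, which is destroyed whenever the seed is used.

- For $C_4$, the gluing removes one of the two faces.
- The seed of type $(5,2)$ is used only in Case D with $n=7$. There $z\in\{p,q\}$, and $r$ is one of the two neighbours of $z$. So $z$ is not adjacent to both $v_1$ and $v_2$, and the face with corner $v_1rv_2$ avoids $z$. This face is therefore one of the twins, and the handle removes it.

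This proves the theorem for all surfaces except the sphere and the projective plane. For those, note that the dual of a face-simple quadrangulation is a simple 4-regular graph on $n-\chi$ vertices. Hence $n-\chi\ge5$, and on the sphere $n-\chi\ge6$ because $K_5$ is not planar. This gives the lower bounds $8$ and $6$. They are attained by the cube, and by the wheel with hub $v$, rim $\mathbb Z_5$ and faces $(v,i,i+1,i+2)$. ∎
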